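\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,xspace,tikz}

\newcommand{\NP}{$\mathcal{NP}$}
\newcommand{\sun}{\textsc{Sunflower SEFE}\xspace}
\newcommand{\tp}{\textsc{Twisted Path}\xspace}
\newcommand{\pbe}[1]{\textsc{PBE}-$#1$}
\newcommand{\Gi}{G_{\cap}}
\newcommand{\Gu}{G_{\cup}}
\newcommand{\ed}[1]{\mathbin{\overset{#1}{\text{---}}}}

\title{Sunflower SEFE is NP-Complete for Union Graphs of Pathwidth Three and Crossing Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sunflower SEFE for Pathwidth Three and Crossing Number One}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Angelini, Da Lozzo, and Neuwirth proved that \emph{Simultaneous Embedding with Fixed Edges} (SEFE) with sunflower intersection is \NP-complete for $k\ge 3$ biconnected graphs sharing a spanning tree. We prove that this remains true when the union of the $k$ graphs has crossing number~$1$ and treewidth~$3$. For $k=3$ the union also has pathwidth~$3$ and feedback vertex number~$2$: deleting two of its vertices leaves a path with one additional leaf. All four values are optimal, since lowering any of them makes the union planar and the instance positive. The best previous bound on the pathwidth was~$5$ [Depian \emph{et al.}, 2026].

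We also prove that \textsc{Partitioned $k$-Page Book Embedding} is \NP-complete for $k\ge3$ on graphs of pathwidth~$2$ that become outerplanar when one edge is deleted. This is optimal as well.
\end{abstract}

\section{Introduction}\label{se:intro}

Consider graphs $G_1,\dots,G_k$ with a common vertex set. A \emph{simultaneous embedding with fixed edges} (SEFE) is a drawing of their \emph{union graph} $\Gu$ whose restriction to each $G_i$ is planar. The graphs have \emph{sunflower intersection} if every two of them intersect in the same graph $\Gi$, the \emph{intersection graph}. The \sun problem asks whether $k$ such graphs admit a SEFE. It models the comparison of several networks on one set of objects, and many constrained planarity problems reduce to it; see~\cite{bkr,schaefer}.

The complexity is now known for every value of $k$. For $k=2$, Fulek and T\'oth~\cite{ft} gave a polynomial-time algorithm when $\Gi$ is connected, and Fink, Pfretzschner, and Rutter~\cite{fpr26} recently gave one for all instances. For $k\ge3$, \NP-completeness was proved by Gassner \emph{et al.}~\cite{gjpss} for arbitrary intersections and by Schaefer~\cite{schaefer} for sunflower intersection. Angelini, Da Lozzo, and Neuwirth~\cite[Theorem~1]{adn} showed that \sun is \NP-complete for $k\ge 3$ even for biconnected graphs that share a spanning tree. If $k$ is part of the input, the problem is also hard when $\Gi$ is a tree of maximum degree~$4$~\cite{fpr23}.

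An instance with a planar union graph is always positive, so it is natural to ask how complicated $\Gu$ has to be for the problem to be hard. \sun is fixed-parameter tractable in the feedback edge number of $\Gu$~\cite{dffgpr25}, and in $k$ plus the vertex cover number~\cite{fpr23} or the vertex integrity~\cite{dffgpr26} of $\Gu$. For unbounded $k$ it is \NP-complete when $\Gu$ has vertex cover number at most~$15$~\cite{dffgpr25}. The result closest to ours is due to Depian \emph{et al.}~\cite[Theorem~2]{dffgpr26}: the problem is \NP-hard for $k=3$ when $\Gu$ has pathwidth at most~$5$.

In this paper we show that hardness begins as soon as $\Gu$ is allowed to be non-planar. For every $k\ge3$, the theorem of Angelini \emph{et al.} holds with the additional requirement that $\Gu$ has crossing number~$1$ and treewidth~$3$. For $k=3$, our union graphs also have pathwidth~$3$ and feedback vertex number~$2$. None of these values can be lowered. Moreover, the shared tree has only two vertices of degree greater than~$2$, while with one such vertex biconnected instances are solvable in polynomial time. Hardness for graphs that are one edge away from planarity was established by Cabello and Mohar~\cite{cm} for the crossing number and for $1$-planarity. We are not aware of an earlier result of this kind for SEFE.

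The case in which $\Gi$ is a spanning star is equivalent~\cite{adfpr,adn} to \textsc{Partitioned $k$-Page Book Embedding} (\pbe{k}). This problem is solvable in linear time for $k=2$~\cite{hn}. It is \NP-complete for unbounded $k$~\cite{hoske} and for each $k\ge3$~\cite[Theorem~4]{adn}. Here every outerplanar instance is positive. We prove that one more edge suffices for \NP-completeness, even at pathwidth~$2$. Table~\ref{tb:status} compares the new results with the earlier ones.

Sect.~\ref{se:prelim} fixes the terminology. Sect.~\ref{se:sun} treats \sun, and Sect.~\ref{se:book} treats \pbe{k}. Sect.~\ref{se:concl} lists the questions that remain.

\begin{table}[tb]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Problem} & $\Gi$ & $k$ & \textbf{Biconn.} & \textbf{Union graph} & \textbf{Complexity}\\
\hline
\textsc{Sunflower} & -- & $2$ & -- & -- & $O(n^3)$~\cite{fpr26}\\
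 & -- & any & -- & planar & always positive\\
 & tree & $\ge3$ & all & -- & NPC~\cite{adn}\\
 & -- & $3$ & -- & pw $5$ & NPC~\cite{dffgpr26}\\
 & tree & $3$ & all & cr $1$, pw $3$, fvn $2$ & NPC (Th.~\ref{th:main})\\
 & tree & $\ge4$ & all & cr $1$, tw $3$, pw $4$ & NPC (Th.~\ref{th:main})\\
\hline
\pbe{k} & star & any & -- & outerplanar & always positive\\
 & star & $\ge3$ & -- & -- & NPC~\cite{adn}\\
 & star & $\ge3$ & -- & outerplanar $+$ edge, pw $2$ & NPC (Th.~\ref{th:book})\\
\hline
\end{tabular}
\medskip
\caption{Known and new results. The entries cr, tw, pw, and fvn are upper bounds on the crossing number, treewidth, pathwidth, and feedback vertex number. For \pbe{k} the union is taken over the pages and excludes the star.}\label{tb:status}
\end{table}

\section{Preliminaries}\label{se:prelim}

All graphs, including $\Gu$, are simple. The edges of $\Gi$ are \emph{shared}, and an edge that belongs only to $G_c$ has \emph{color} $c$. The \emph{rotation scheme} of a planar embedding gives the clockwise order of the edges around each vertex. We use the characterization of J\"unger and Schulz~\cite{js} in the following form. If $\Gi$ is connected and spanning, then $G_1,\dots,G_k$ admit a SEFE if and only if they have planar embeddings that induce the same rotation scheme on $\Gi$. (It is stated in~\cite{js} for two graphs. With sunflower intersection, one extends a single drawing of $\Gi$ to each $G_c$ separately.) In particular, the problems considered here are in \NP.

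The \emph{crossing number} of a graph is the least number of crossings in a drawing of it. Its \emph{feedback vertex number} is the least number of vertices whose deletion leaves a forest. Treewidth and pathwidth have their usual meaning. A graph of treewidth at most~$2$, or of feedback vertex number at most~$1$, is planar.

A \emph{spiked path} is a tree obtained from a path by attaching a new leaf, the \emph{spike}, to an internal vertex. It has pathwidth~$1$. We write $K_j\vee F$ for the graph obtained from $F$ by adding $j$ vertices adjacent to each other and to all of $F$. If $F$ is a spiked path, then $K_j\vee F$ has pathwidth at most $j+1$ and feedback vertex number at most $j$. Also, $K_1\vee F$ becomes outerplanar when the edge between the spike and the added vertex is deleted.

Two elements are \emph{adjacent} in a linear order if no element lies between them. We repeatedly use the fact that a sequence of distinct elements, each adjacent to the next, is monotone.

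\section{Sunflower SEFE}\label{se:sun}

In this section we prove our main result. The reduction starts from \textsc{$3$-Coloring}~\cite{gj} and passes through two ordering problems, which are the subject of Lemmas~\ref{le:twisted} and~\ref{le:layout}.

The first problem, \tp, is a two-layer relative of weak realizability~\cite{kln}. Its input consists of an even integer $N$, an odd integer $\tau$ with $1<\tau<N$, and a set $R$ of unordered pairs of elements of $\{1,\dots,N\}$. These elements are called \emph{strands}. We require that $R$ include every pair that contains $\tau$ or $N$. The question is whether there are two linear orders $<_\bot$ and $<_\top$ of the strands such that:
\begin{description}
\item[(P1)] for $1\le s<N$, strands $s$ and $s+1$ are adjacent in $<_\top$ if $s$ is odd, and in $<_\bot$ if $s$ is even;
\item[(P2)] the two orders agree on every pair in $R$;
\item[(P3)] $\tau<_\bot\tau-1$ if and only if $\tau<_\top\tau+1$.
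\end{description}
One may picture the strands as the successive edges of a path that alternates between a bottom line and a top line. The pairs in $R$ must not cross, and (P3) makes the path turn back at strand $\tau$. Reversing both orders preserves all three conditions.

\begin{lemma}\label{le:twisted}
\tp is \NP-hard.
\end{lemma}

\begin{proof}
Let $H$ be a graph with vertices $1,\dots,n$. Set $N=4n+8$ and name the strands, in increasing order,
\[
a_1,b_1,p_1,q_1,\ \dots,\ a_n,b_n,p_n,q_n,\ f_0,f_1,\dots,f_7 .
\]
Set $\tau=f_0$. Condition (P1) asks for the following adjacent pairs:
\begin{align*}
\text{in }<_\top:&\quad a_ib_i,\ \ p_iq_i,\ \ f_0f_1,\ \ f_2f_3,\ \ f_4f_5,\ \ f_6f_7;\\
\text{in }<_\bot:&\quad b_ip_i,\ \ q_ia_{i+1}\ (i<n),\ \ q_nf_0,\ \ f_1f_2,\ \ f_3f_4,\ \ f_5f_6 .
\end{align*}
The set $R$ consists of:
\begin{enumerate}
\item all pairs within $\{f_0,\dots,f_7\}$, and all pairs containing $f_0$ or $f_7$;
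\item the pairs $\{a_i,f_{2\lambda}\}$ and $\{b_i,f_{2\lambda-1}\}$, for all $i$ and all $\lambda\in\{1,2,3\}$;
\item the pairs $\{a_i,b_j\}$ and $\{a_j,b_i\}$, for each edge $(i,j)$ of $H$.
\end{enumerate}

Suppose that the instance has a solution. The two orders agree on $f_0,\dots,f_7$. In their common restriction to these strands each $f_j$ is adjacent to $f_{j+1}$, so we may assume that $f_0,\dots,f_7$ is increasing in both orders. By (P3), $q_n$ immediately follows $f_0$ in $<_\bot$. A strand lies between $f_0$ and $f_7$ in one order if and only if it does so in the other. Applying (P1) to $q_n,p_n,b_n,\dots,a_1$ in turn, we see that all these strands lie between $f_0$ and $f_7$.

Hence, for each $i$, the adjacent strands $a_i$ and $b_i$ lie in $<_\top$ between $f_{2\lambda-1}$ and $f_{2\lambda}$ for some $\lambda\in\{1,2,3\}$. Set $\chi(i)=\lambda$. By (P2) we have $a_i<_\bot f_{2\lambda}$ and $f_{2\lambda-1}<_\bot b_i$. Since $f_{2\lambda-1}$ and $f_{2\lambda}$ are adjacent in $<_\bot$,
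\begin{equation}\label{eq:v}
a_i<_\bot f_{2\lambda-1}<_\bot f_{2\lambda}<_\bot b_i .
\end{equation}
Let $(i,j)$ be an edge of $H$, named so that the pair $\{a_i,b_i\}$ precedes the pair $\{a_j,b_j\}$ in $<_\top$. Then $b_i<_\top a_j$, and thus $b_i<_\bot a_j$. By~\eqref{eq:v} this is impossible if $\chi(i)=\chi(j)$. So $\chi$ is a $3$-coloring of $H$.

Suppose that $H$ has a $3$-coloring $\chi$. For $\lambda\in\{1,2,3\}$, let $V_\lambda$, $A_\lambda$, and $B_\lambda$ be the concatenations, over all $i$ with $\chi(i)=\lambda$, of the pairs $a_ib_i$, of the pairs $q_{i-1}a_i$, and of the pairs $b_ip_i$, respectively. Here $q_0$ is omitted. Define
\begin{align*}
<_\top:&\quad f_0\,f_1\ p_1q_1\cdots p_nq_n\ V_1\ f_2\,f_3\ V_2\ f_4\,f_5\ V_3\ f_6\,f_7,\\
<_\bot:&\quad f_0\,q_n\ A_1\ f_1\,f_2\ B_1\,A_2\ f_3\,f_4\ B_2\,A_3\ f_5\,f_6\ B_3\ f_7 .
\end{align*}
Conditions (P1) and (P3) hold, and the orders agree on the pairs of the first kind. In both orders, $f_{2\lambda}$ precedes $a_i$ exactly when $\lambda<\chi(i)$, and $f_{2\lambda-1}$ precedes $b_i$ exactly when $\lambda\le\chi(i)$. Finally, if $\chi(i)\ne\chi(j)$, then in both orders $b_i$ precedes $a_j$ exactly when $\chi(i)<\chi(j)$. This proves (P2).\qed
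\end{proof}

The second problem replaces the arbitrary set $R$ by a coloring of the edges of a path. Let $P$ be a directed path in which every edge has a color in $\{1,2,3\}$ and every \emph{node} has a \emph{side} in $\{u,v\}$. A \emph{$c$-piece} is a connected component of the graph formed by all the nodes and the edges of color $c$; it may be a single node. The \emph{type} of a piece is the sequence of the sides of its nodes along $P$. We call $P$ \emph{admissible} if:
\begin{itemize}
\item exactly one piece, the \emph{twist}, has type $uuvv$;
\item every other piece has type $X$, $XX$, $XY$, $XYX$, or $XYXY$, where $\{X,Y\}=\{u,v\}$;
\item the last edge of $P$ forms a piece of type $XY$.
\end{itemize}
A piece of type $XYXY$ is a \emph{zigzag}. We name the nodes of a zigzag $\alpha,\beta',\alpha',\beta$, and those of the twist $\alpha,\alpha',\beta',\beta$, in their order along $P$. In both cases $\alpha,\alpha'$ are on one side and $\beta,\beta'$ are on the other.

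A \emph{layout} of $P$ consists of a linear order of the nodes of each side, both denoted by $\prec$, such that:
\begin{description}
\item[(L1)] two nodes of one piece that are on the same side are adjacent in $\prec$;
\item[(L2)] two pieces of the same color, each with nodes on both sides, occur in the same order on the two sides;
\item[(L3)] in each zigzag, $\alpha\prec\alpha'\iff\beta'\prec\beta$; in the twist, $\alpha'\prec\alpha\iff\beta'\prec\beta$.
\end{description}

\begin{lemma}\label{le:layout}
Deciding whether an admissible path has a layout is \NP-hard.
\end{lemma}

\begin{proof}
Let $\langle N,\tau,R\rangle$ be an instance of \tp. List the pairs of strands that are not in $R$, and concatenate $\binom N2$ copies of this list. Call the resulting sequence $\{\sigma_1,\rho_1\},\dots,\{\sigma_L,\rho_L\}$. None of these pairs contains $\tau$. We let every strand run through \emph{levels} $0,\dots,L+1$, in such a way that only $\sigma_t$ and $\rho_t$ can change their order at level $t$.

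The nodes of level $t$ are \emph{main} or \emph{auxiliary}. The main nodes are on side $u$ if $t$ is even and on side $v$ if $t$ is odd. The auxiliary nodes are on the opposite side. Strand $s$ has main nodes $(s,t)^-$ and $(s,t)^+$ at level $t$. These are one and the same node $(s,t)$ if $t\in\{0,L+1\}$ or $s=\rho_t$. Otherwise they are joined by a \emph{detour} through new auxiliary nodes of level $t$, with colors as indicated:
\begin{align*}
(s,t)^-\ed3 y^-\ed1 y^+\ed3 (s,t)^+ &\qquad\text{if } s=\sigma_t,\\
(s,t)^-\ed3 y_s\ed3 (s,t)^+ &\qquad\text{if } s\notin\{\sigma_t,\rho_t\}.
\end{align*}
For $0\le t\le L$, the \emph{$t$-link} of $s$ joins $(s,t)^+$ to $(s,t+1)^-$. It has color~$1$ if $t$ is even and color~$2$ if $t$ is odd. For $s\ne\tau$ it is a single edge. For $s=\tau$ it is a path with three edges from $\alpha_t=(\tau,t)^+$ to $\beta_t=(\tau,t+1)^-$. Its internal nodes $\alpha'_t$ and $\beta'_t$ are new main nodes of strand $\tau$, at levels $t$ and $t+1$ respectively. They are visited in the order $\alpha'_0,\beta'_0$ if $t=0$, and in the order $\beta'_t,\alpha'_t$ if $t>0$. Finally, for $1\le s<N$, add an edge of color~$3$ that joins $(s,L+1)$ to $(s+1,L+1)$ if $s$ is odd, and $(s,0)$ to $(s+1,0)$ if $s$ is even.

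The result is a path $P$ with $O(N^5)$ nodes, which we direct from $(1,0)$ to $(N,0)$. Each link is a piece. Since $\tau$ is odd, $P$ traverses strand $\tau$ by increasing level, so its $0$-link is the twist and its other links are zigzags. The remaining pieces have type $X$, $XX$, $XY$, or $XYX$. The last edge is the $0$-link of $N$. Hence $P$ is admissible.

Suppose that $P$ has a layout. By (L1) and (L2), the $t$-links occur in the same order on both sides. Let $<_t$ be the corresponding order of the strands, and take $<_0$ as $<_\bot$ and $<_L$ as $<_\top$. Condition (P1) follows from (L1).

For (P2), we show that $<_{t-1}$ and $<_t$ agree on each pair $\{s,s'\}\neq\{\sigma_t,\rho_t\}$. For every strand other than $\sigma_t$, the two nodes $(\cdot,t)^-$ and $(\cdot,t)^+$ are equal or adjacent. This settles the case $\sigma_t\notin\{s,s'\}$. If $s=\sigma_t$ and $s'\ne\rho_t$, then (L2) for color~$3$ and the adjacency of $y^-$ and $y^+$ give
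\[
(s,t)^-\prec(s',t)^-\iff y^-\prec y_{s'}\iff y^+\prec y_{s'}\iff (s,t)^+\prec(s',t)^+ .
\]

For (P3), observe that by (L1) each of the following sequences is monotone, where $1\le t\le L$:
\[
\bigl(\alpha'_0,\ \alpha_0,\ (\tau-1,0)\bigr),\quad
\bigl(\beta'_{t-1},\ \beta_{t-1},\ \alpha_t,\ \alpha'_t\bigr),\quad
\bigl(\beta'_L,\ \beta_L,\ (\tau+1,L+1)\bigr).
\]
The second sequence and (L3) show that $\beta'_{t-1}\prec\beta_{t-1}\iff\beta'_t\prec\beta_t$. The other two, together with (L3) for the twist, then yield
\[
\tau<_\bot\tau-1\iff\alpha'_0\prec\alpha_0\iff\beta'_0\prec\beta_0\iff\beta'_L\prec\beta_L\iff\tau<_\top\tau+1 .
\]

Suppose that $\langle N,\tau,R\rangle$ has a solution. We may assume that $\tau<_\bot\tau-1$ and $\tau<_\top\tau+1$. The order $<_\top$ is obtained from $<_\bot$ by at most $\binom N2$ swaps of adjacent strands, each involving a pair on which the two orders disagree. Such a pair is not in $R$, so each copy of the list can provide the next swap. Thus there are orders $<_0,\dots,<_L$, leading from $<_\bot$ to $<_\top$, such that $<_t$ either equals $<_{t-1}$ or arises from it by swapping the adjacent strands $\sigma_t$ and $\rho_t$.

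On each side, we sort the nodes by level. Within level $t$, we keep the main nodes of each strand together and sort the strands by $<_{t-1}$ (by $<_0$ if $t=0$). We do the same for the auxiliary nodes. For $s\ne\tau$, node $(s,t)^-$ precedes $(s,t)^+$ whenever they are distinct. For strand $\tau$ we use
\[
\alpha'_0\prec\alpha_0,\qquad \beta'_{t-1}\prec\beta_{t-1}\prec\alpha_t\prec\alpha'_t\quad(1\le t\le L),\qquad \beta'_L\prec\beta_L .
\]
If a swap occurs at level $t$, we then rearrange the three consecutive main nodes of $\sigma_t$ and $\rho_t$: node $(\rho_t,t)$ goes in the middle, and $(\sigma_t,t)^-$ goes first if and only if $\sigma_t<_{t-1}\rho_t$. In every case $y^-$ and $y^+$ are ordered as $(\sigma_t,t)^-$ and $(\sigma_t,t)^+$ are.

Condition (L3) holds by construction, and so does (L1) for links and detours. For the edges joining two strands, (L1) follows from (P1). Here we use that $\alpha_0$ and $\beta_L$ are the last nodes of $\tau$ in their levels, and that the strands joined to them come right after $\tau$.

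It remains to check (L2). A $3$-piece lies within one level. The $3$-pieces of level $t$ that meet both sides are ordered alike on the two sides, because none of them belongs to $\rho_t$. The only pieces of colors $1$ and $2$ that meet both sides are the links. The $t$-links occur in the order $<_t$ on both sides. If $t<t'$ have the same parity, then the $t$-links precede the $t'$-links on both sides.\qed
\end{proof}

We now turn an admissible path into an instance of \sun. As in~\cite{adn}, linear orders are encoded by rotations and are copied from one vertex to another by parallel paths. Here all the copying takes place between just two vertices.

\begin{theorem}\label{th:main}
For every $k\ge3$, \sun is \NP-complete even if all of the following hold:
\begin{enumerate}
\item[(a)] each of the $k$ input graphs is biconnected;
\item[(b)] $\Gi$ is a spanning tree with only two vertices of degree greater than $2$;
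\item[(c)] $\Gu$ has crossing number at most $1$, treewidth at most $3$, and pathwidth at most $4$;
\item[(d)] if $k=3$, then $\Gu$ is a subgraph of $K_2\vee F$ for a spiked path $F$, and so has pathwidth at most $3$ and feedback vertex number at most $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Membership in \NP{} was noted in Sect.~\ref{se:prelim}. We reduce from the problem of Lemma~\ref{le:layout}. Let $P$ be an admissible path.

\paragraph{Construction.}
We regard the sides $u$ and $v$ as two vertices, joined by a shared edge. For a node $x$, let $x^0\in\{u,v\}$ be its side and $\bar x$ the other side. Add new vertices $x^1,\dots,x^{k-1}$ and the shared path $x^0,x^1,\dots,x^{k-1}$. The first edge of this path is the \emph{port} of $x$.

For each edge of $P$ from $x$ to $y$, add the edge $(x^{k-1},y^1)$ with the same color. For the last edge of $P$, add $(x^{k-1},y^{k-1})$ instead. Each $x^{k-1}$ is now incident to exactly one colored edge; call its color $o(x)$. List the colors in $\{1,\dots,k\}\setminus\{o(x)\}$ as $\gamma_1,\dots,\gamma_{k-1}$, in such a way that if $P$ enters $x$ with a color other than $o(x)$, then that color is $\gamma_{k-1}$. Add the edges
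\begin{equation}\label{eq:gadget}
(x^j,\bar x)\quad(1\le j\le k-1)\qquad\text{and}\qquad(x^{k-1},x^{j-1})\quad(1\le j\le k-2),
\end{equation}
where the edges with index $j$ have color $\gamma_j$.

Finally, let $\alpha,\alpha',\beta',\beta$ be the twist. Subdivide the shared edge $(u,\alpha'^{1})$ with a vertex $r$, so that $(u,r)$ becomes the port of $\alpha'$. Add the edge $(r,v)$ with the color of the twist.

No pair of vertices is joined twice, so this is an instance of \sun. It satisfies~(b).

\paragraph{The union graph.}
The vertices $x^j$ with $j\ge1$ lie on one path, formed by the shared paths $x^1,\dots,x^{k-1}$ and the edges that come from $P$. For $k=3$, every edge in~\eqref{eq:gadget} is incident to $u$ or $v$. Thus $\Gu-\{u,v\}$ is this path with the spike $r$, which proves~(d).

For any $k$, draw the path on a horizontal line, with $u$ above it and $v$ below it. Draw the edges from $u$ and $v$ to the path as segments, with $r$ on the segment from $u$ to $\alpha'^{1}$, and route $(u,v)$ around one end of the path. The vertices $x^2,\dots,x^{k-2}$ are not adjacent to $x^0$. Hence the edges $(x^{k-1},x^{j-1})$ with $j\ge2$ can be drawn as nested arcs inside the empty triangle spanned by $x^0$, $x^1$, and $x^{k-1}$. This is a planar drawing of $\Gu-(r,v)$. The two faces incident to the edge $(\alpha^{k-1},\alpha'^{1})$ of the twist have $r$ and $v$, respectively, on their boundaries. So $(r,v)$ can be added with one crossing.

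For the treewidth, start with the graph $K_2\vee F$ of the case $k=3$, with $x^{k-1}$ in the role of $x^2$. It has a tree decomposition of width~$3$, in which each triangle $\{\bar x,x^1,x^{k-1}\}$ lies in some bag. Attach to that bag the path of bags $\{\bar x,x^{k-1},x^j,x^{j+1}\}$, for $j=1,\dots,k-3$. This gives a tree decomposition of $\Gu$ of width~$3$.

For the pathwidth, list the bags $\{x^{k-1},x^j,x^{j+1}\}$, for $j=1,\dots,k-2$, node by node along $P$. Between consecutive nodes insert a bag with the two ends of the edge that connects them. Add $r$ to the bag of $(\alpha^{k-1},\alpha'^{1})$, and add $u$ and $v$ to every bag. All bags have size at most~$5$, and~(c) follows.

\paragraph{The input graphs.}
Fix a color $c$. If $c>3$, we regard each node as a $c$-piece. The components of $G_c-\{u,v\}$ correspond to the $c$-pieces. For a $c$-piece $Q$, let $B_Q$ consist of the corresponding component and its edges to $u$ and $v$. Disregarding $r$ and $(r,v)$ for the moment, there are three cases.
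\begin{itemize}
\item $Q$ is a single node $x$. Then $c\ne o(x)$, so $c=\gamma_j$ for some $j$. The graph $B_Q$ is the path $x^0,\dots,x^j,\bar x$, together with the path $x^j,\dots,x^{k-1},x^{j-1}$ if $j\le k-2$.
\item $Q$ is the last edge of $P$. Then $B_Q$ is a path from $u$ to $v$.
\item $Q$ is any other piece, with last node $z$. Then $o(x)=c$ for all nodes $x\ne z$ of $Q$, while $c=\gamma_{k-1}$ in the list of $z$. So $B_Q$ is a subdivision of the graph formed by the path $Q$, an edge from each node of $Q$ to its side, and the edge $(z,\bar z)$.
\end{itemize}
In each case $B_Q+(u,v)$ is biconnected. Subdividing an edge with $r$ and adding $(r,v)$ preserve this. As $G_c$ is a union of biconnected graphs that share the edge $(u,v)$, it is biconnected. This proves~(a).

\begin{figure}[tb]
\centering
\begin{tikzpicture}[every node/.style={inner sep=1.5pt},scale=.95]
\node (u) at (0,1.6) {$u$}; \node (v) at (0,-1.6) {$v$};
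\node (a) at (-.7,.55) {$\alpha$}; \node (ap) at (.4,.55) {$\alpha'$};
\node (bp) at (-.7,-.55) {$\beta'$}; \node (b) at (.4,-.55) {$\beta$};
\draw[thick] (u)--(a) (u)--(ap) (v)--(bp) (v)--(b);
\draw[dashed] (a)--(bp) (bp)--(ap) (ap)--(b);
\draw[dashed] (b) to[out=20,in=-10,looseness=1.3] (u);
\begin{scope}[xshift=5cm]
\node (u) at (0,1.6) {$u$}; \node (v) at (0,-1.6) {$v$};
\node (r) at (-1.2,0) {$r$};
\node (a) at (0,.8) {$\alpha$}; \node (ap) at (0,0) {$\alpha'$};
\node (bp) at (0,-.8) {$\beta'$}; \node (b) at (1.3,-.8) {$\beta$};
\draw[thick] (u)--(r) (r)--(ap) (u)--(a) (v)--(bp) (v)--(b);
\draw[dashed] (a)--(ap) (ap)--(bp) (bp)--(b) (b)--(u) (r)--(v);
\end{scope}
\end{tikzpicture}
\caption{The graph $B_Q$, up to subdivision, for a zigzag (left) and for the twist (right). Solid edges are shared. Each dashed edge stands for a path containing one edge of the color of $Q$.}\label{fi:pieces}
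\end{figure}

\paragraph{Equivalence.}
A rotation scheme of $\Gi$ amounts to a linear order $\prec$ of the nodes of each side. To obtain these orders, read the ports clockwise around $u$ and counterclockwise around $v$, starting from $(u,v)$ in both cases. By the characterization in Sect.~\ref{se:prelim}, it suffices to prove the following for each $c$: the rotation scheme extends to a planar embedding of $G_c$ if and only if the $c$-pieces satisfy (L1)--(L3).

Suppose that it extends. Assume that a port of another piece $Q'$ lies between two ports of a piece $Q$, say at $u$. The two ports of $Q$ lie on a cycle of $B_Q-v$, which separates the port of $Q'$ from $(u,v)$. But $B_{Q'}$ connects that port to $v$ without meeting the cycle again, a contradiction. This proves (L1).

Internally disjoint paths from $u$ to $v$, other than the edge $(u,v)$, leave $u$ and reach $v$ in the same order. Taking one such path in each of two pieces gives (L2). For (L3), refer to Fig.~\ref{fi:pieces}. A zigzag contains the internally disjoint paths $u,\alpha,\beta',v$ and $u,\alpha',\beta,v$, so $\alpha\prec\alpha'\iff\beta'\prec\beta$. The twist contains three internally disjoint paths:
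\[
u,r,v;\qquad u,\alpha,\alpha',\beta',v;\qquad u,\beta,v .
\]
Together with $(u,v)$ they bound four faces. The edges $(r,\alpha')$ and $(\beta',\beta)$ force the second path to share a face with each of the other two, so it lies between them. The first path starts with the port of $\alpha'$, and the third ends with the port of $\beta$. Hence $\alpha'\prec\alpha\iff\beta'\prec\beta$.

Suppose that the $c$-pieces satisfy (L1)--(L3). Each graph $B_Q+(u,v)$ is planar. For the twist this is shown by Fig.~\ref{fi:pieces}, and for any other piece it is a subgraph of $\Gu-(r,v)$. Choose a planar embedding of it. If $Q$ has at most three nodes, then at most one side has two of them, so this embedding or its mirror image orders the ports of $Q$ as $\prec$ does. The same is true if $Q$ has four nodes: we have just seen that the embedding satisfies (L3), and the two orderings allowed by (L3) are reverses of each other.

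By (L1), each side induces a linear order on the $c$-pieces that meet it. By (L2), these two orders agree on their common elements, so they extend to one linear order of all the $c$-pieces. Place the embedded graphs $B_Q$ side by side between $u$ and $v$ in this order. The result is a planar embedding of $G_c$ with the required rotation scheme on $\Gi$.\qed
\end{proof}

The values $1$, $3$, $3$, and $2$ for the crossing number, the treewidth, the pathwidth in~(d), and the feedback vertex number are optimal, because any smaller value makes $\Gu$ planar. Unless $\mathcal P=\mathcal{NP}$, the bound $k\ge3$ is optimal by~\cite{br}.

Under the same assumption, the number two in~(b) is optimal. If only one vertex of the tree has degree greater than~$2$, then only its rotation matters. In a biconnected planar graph the possible rotations of a vertex are represented by a PQ-tree~\cite{bl,br}. So it suffices to project the $k$ PQ-trees to the shared edges and intersect them, as in the algorithm of Hoske~\cite{hoske}.

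\section{Partitioned $k$-Page Book Embedding}\label{se:book}

An instance of \pbe{k} consists of a vertex set and edge sets $E_1,\dots,E_k$. A solution is a linear order of the vertices in which no two edges of the same set have alternating endpoints. In our instances the sets are disjoint, and we call the edges of $E_c$ \emph{$c$-edges}. If the graph formed by all the edges is outerplanar, then it fits on a single page~\cite{bk} and the instance is positive. This includes all graphs of pathwidth~$1$.

The construction of Sect.~\ref{se:sun} needs two vertices of high degree in $\Gi$, so it does not apply to a star. We use a packing argument instead. Reductions that pack items into a frame are common in graph drawing (see, e.g.,~\cite{bru}), and the use of a third page to let subdivided edges pass each other is classical (see~\cite{bk}). The point here is to build the frame, the items, and the barriers that confine them from a single spiked path.

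\begin{theorem}\label{th:book}
For every $k\ge3$, \pbe{k} is \NP-complete even if the edges of all the pages form a subgraph of $K_1\vee F$ for a spiked path $F$. In particular, it is \NP-complete for graphs of pathwidth at most $2$ that become outerplanar when one edge is deleted.
\end{theorem}

\begin{proof}
The problem is clearly in \NP. It suffices to treat $k=3$, as further pages may be left empty. We reduce from \textsc{$3$-Partition}, which is \NP-complete for numbers written in unary~\cite{gj}. The input consists of positive integers $B$ and $a_1,\dots,a_{3m}$, where $m\ge2$, $\sum_i a_i=mB$, and $B/4<a_i<B/2$. The question is whether the $a_i$ can be split into $m$ groups of sum $B$. Each such group is necessarily a triple. Set $s_i=12a_i$, $D=12B+8$, and $M=mD$.

\paragraph{Construction.}
The vertices are those of a spiked path $F$ and one more vertex $\omega$. A \emph{$c$-ray} is a $c$-edge to $\omega$, and the notation $x[c]$ indicates that $x$ has a $c$-ray. The tree $F$ consists of a vertex $x[3]$, the spike $\ell[1]$ attached to $x$ by a $2$-edge, and two paths starting at $x$.

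The first path is the \emph{frame}
\[
x\ed1 z[2]\ed1 z_1[1]\ed2 z_2[2]\ed2\phi_1\ \cdots\ \phi_M\ed2 w_1[1]\ed1 w[3]\ed2 w_2[2].
\]
The edge $(\phi_h,\phi_{h+1})$ has color $1$ if $h$ is odd and color $2$ if $h$ is even. The vertices $\phi_D,\phi_{2D},\dots,\phi_{(m-1)D}$ have $3$-rays, and the other $\phi_h$ have no rays.

The second path starts with
\[
x\ed1 y[2]\ed3 y_1[3]\ed1 y_2[1]
\]
and continues with connector $1$, item $1$, \dots, connector $3m$, item $3m$. \emph{Item} $i$ is a path $e_i[3],q_{i,0},\dots,q_{i,s_i},e'_i[3]$ of $3$-edges. Vertex $q_{i,j}$ has a $1$-ray if $j$ is even and a $2$-ray if $j$ is odd. \emph{Connector} $i$ is a path from $e'_{i-1}$ to $e_i$, where $e'_0=y_2$. Its sequence of colors is $3\,(1\,2)^{M/2}\,3$, and its internal vertices have no rays. The instance has polynomial size.

\paragraph{From an order to a partition.}
Suppose that the instance has a solution $<$. Alternation is invariant under cyclic shifts and under reversal, so we may assume that $\omega$ comes first and that $\ell<x$. An edge of $F$ \emph{covers} the vertices that lie strictly between its endpoints. A path from a covered vertex to $\omega$ that avoids these endpoints contains an edge alternating with the given one. Hence:
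\begin{quote}
$(*)$\quad A $c$-edge of $F$ covers no vertex that is joined to $\omega$ by a path of $c$-edges avoiding the endpoints of that edge.
\end{quote}

We first show that all items lie between $x$ and $w$. By $(*)$, the edge $(\ell,x)$ covers none of $y,z,z_1$, and none of the edges $(x,y)$, $(x,z)$, $(z,z_1)$ covers $\ell$. So $y$, $z$, and then also $z_1$, follow $x$. The edge $(x,y)$ does not cover $z$, because of the path $z,z_1,\omega$. Thus $x<y<z$. The edge $(y,y_1)$ does not cover $x$, so $x<y_1$. The edge $(x,z)$ covers neither $z_1$ nor $y_1$, because of the paths $z_1,\omega$ and $y_1,y_2,\omega$. Thus both $z_1$ and $y_1$ follow $z$.

Now $y$ is joined to $\omega$ in color $1$ by $y,x,z,z_1,\omega$, in color $2$ by its ray, and in color $3$ by $y,y_1,\omega$. By $(*)$, an edge that covers $y$ is one of $(x,y)$, $(x,z)$, $(z,z_1)$, $(y,y_1)$, and of these only $(x,z)$ does. The two components of $F-\{\ell,x,y\}$ contain $z$ and $y_1$, respectively. Hence all their vertices follow $y$, and therefore $x$. Similarly, $w$ is joined to $\omega$ in the three colors through $w_1$, through $w_2$, and by its ray, and $(*)$ shows that no edge covers $w$. Since $F-\{w,w_2\}$ is connected and contains $x$, all its vertices precede $w$.

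Next consider an item. Both of its ends have $3$-rays, so by $(*)$ no edge of the item covers another vertex of it. Its vertices therefore form a monotone sequence. Call the interval between its ends its \emph{span}. Any other vertex in the span is covered by a $3$-edge and so has no $3$-ray. In particular, the spans are pairwise disjoint.

Cut the part of the frame between $x$ and $w$ at $\phi_D,\dots,\phi_{(m-1)D}$. This gives $m$ \emph{segments}, each with at most $D+2=12B+10$ internal vertices. The ends of the segments have $3$-rays and so lie in no span. Since each span lies between $x$ and $w$, we can assign item $i$ to a segment whose ends are on opposite sides of its span. The edges of this segment have colors $1$ and $2$, so none of them covers both $q_{i,j}$ and $q_{i,j+1}$. Hence the segment has a vertex between these two for each $j<s_i$, and thus at least $s_i$ internal vertices in the span.

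The items assigned to one segment therefore satisfy $\sum 12a_i\le12B+10$, that is, $\sum a_i\le B$. As the total is $mB$, each of the $m$ sums equals $B$.

\paragraph{From a partition to an order.}
Suppose that the numbers can be split into $m$ triples of sum $B$. Start with the order
\[
\omega,\ \ell,x,y,z,z_1,z_2,y_1,y_2,\ C_1,\dots,C_M,\ w_1,w,w_2 .
\]
Each \emph{block} $C_h$ consists of positions $(h,0),\dots,(h,3m)$, in this order if $h$ is odd and in the reverse order if $h$ is even. \emph{Track} $i$ is the path $(1,i),\dots,(M,i)$, colored as $\phi_1,\dots,\phi_M$ is. Set $\phi_h=(h,0)$. The track edges between two consecutive blocks are nested, and their color alternates with $h$. So no two track edges of the same color alternate.

Number the triples $b=0,\dots,m-1$. Divide the $12B+6$ blocks $C_{bD+2},\dots,C_{bD+D-1}$ into three consecutive \emph{ranges}, giving $s_i+2$ blocks to each item $i$ of triple $b$. Every range starts at an even index. If item $i$ has the range $C_h,\dots,C_{h+s_i+1}$, put $q_{i,j}$ between $C_{h+j}$ and $C_{h+j+1}$. Put $e_i$ just before $q_{i,0}$, and $e'_i$ just after $q_{i,s_i}$. Since $h$ is even, the track edges that cover $q_{i,j}$ do not have the color of its ray.

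We first draw a shortened version of connector $i$. It takes a $3$-edge from $e'_{i-1}$ to the position of track $i$ in the block right after $e'_{i-1}$. It follows track $i$, forward or backward, to the block right before $e_i$, and ends with a $3$-edge to $e_i$. We then discard all unused positions and track edges.

In this order no $3$-edge of $F$ covers a vertex that has a $3$-edge or a $3$-ray. Indeed, $(y,y_1)$ covers only $z,z_1,z_2$. The edges of an item cover only the inner blocks of its range. An end edge of a connector covers only positions of one block, which is $C_1$ or the first or last block of a range, and no such block is used by two end edges. The $3$-rays of the vertices $\phi_h$ lie in none of these blocks.

For colors $1$ and $2$, it remains to check the edges of $F$ outside the tracks. Only two of them cover any vertex. The $1$-edge $(x,z)$ covers $y$, whose only $1$-edge ends in $x$. The $2$-edge $(z_2,\phi_1)$ covers $y_1$ and $y_2$, which have no $2$-edges. So no two edges of the same color alternate.

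Finally, we bring each connector to its full length. The colors on its track part form an alternating word over $\{1,2\}$ of length between $1$ and $M-1$. This word is a factor of $(1\,2)^{M/2}$. Replace the first vertex of the track part by a path whose vertices are consecutive in the order and whose edges have the colors of the missing prefix. Attach the two old edges to the two ends of this path. Treat the last vertex and the missing suffix in the same way. The new edges cover no vertex, and the two old edges at a replaced vertex have different colors. Hence no alternation arises, and we obtain a solution.\qed
\end{proof}

Adding a shared star to these instances gives union graphs contained in $K_2\vee F$. By the equivalence between \pbe{k} and \sun for stars~\cite{adfpr,adn}, we obtain the following.

\begin{corollary}\label{co:star}
For every $k\ge3$, \sun is \NP-complete even if $\Gi$ is a spanning star and $\Gu$ has crossing number at most $1$, pathwidth at most $3$, and feedback vertex number at most $2$.
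\end{corollary}

\section{Conclusions}\label{se:concl}

For every $k\ge3$, we have determined the exact values of the crossing number, treewidth, pathwidth, and feedback vertex number of the union graph at which \sun becomes \NP-complete. In each case the problem passes directly from having only positive instances to being hard. The same happens for \pbe{k} when one edge is added to an outerplanar graph.

For three biconnected graphs sharing a spanning tree, all four thresholds are attained by the same instances. For $k\ge4$ biconnected graphs, Theorem~\ref{th:main} attains the thresholds for the crossing number and the treewidth, but it gives pathwidth~$4$ and no bound on the feedback vertex number. The obstacle is that every leaf of the shared tree then has at least $k+1$ neighbors in $\Gu$. It disappears if parallel edges of different colors are allowed, since one can then duplicate a color class of the instance for $k=3$. We leave open the case of simple union graphs of pathwidth~$3$ with $k\ge4$ biconnected input graphs.

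Our reductions use two vertices of unbounded degree. It would be interesting to know whether crossing number~$1$ suffices for hardness when the union graph has bounded degree.

\begin{thebibliography}{99}

\bibitem{adn} Angelini, P., Da Lozzo, G., Neuwirth, D.: Advancements on SEFE and partitioned book embedding problems. Theor. Comput. Sci. 575, 71--89 (2015). arXiv:1311.3607

\bibitem{adfpr} Angelini, P., Di Battista, G., Frati, F., Patrignani, M., Rutter, I.: Testing the simultaneous embeddability of two graphs whose intersection is a biconnected or a connected graph. J. Discrete Algorithms 14, 150--172 (2012)

\bibitem{bk} Bernhart, F., Kainen, P.C.: The book thickness of a graph. J. Combin. Theory Ser. B 27(3), 320--331 (1979)

\bibitem{bkr} Bl\"asius, T., Kobourov, S.G., Rutter, I.: Simultaneous embedding of planar graphs. In: Handbook of Graph Drawing and Visualization, chap.~11. CRC Press (2013)

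\bibitem{br} Bl\"asius, T., Rutter, I.: Simultaneous PQ-ordering with applications to constrained embedding problems. ACM Trans. Algorithms 12(2) (2016)

\bibitem{bl} Booth, K.S., Lueker, G.S.: Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. J. Comput. Syst. Sci. 13(3), 335--379 (1976)

\bibitem{bru} Br\"uckner, G., Rutter, I.: Partial and constrained level planarity. In: SODA 2017, pp. 2000--2011 (2017)

\bibitem{cm} Cabello, S., Mohar, B.: Adding one edge to planar graphs makes crossing number and 1-planarity hard. SIAM J. Comput. 42(5), 1803--1829 (2013)

\bibitem{dffgpr25} Depian, T., Fink, S.D., Firbas, A., Ganian, R., Pfretzschner, M., Rutter, I.: Structural parameterizations of simultaneous planarity. In: ISAAC 2025. LIPIcs, vol. 359, pp. 25:1--25:17 (2025)

\bibitem{dffgpr26} Depian, T., Fink, S.D., Firbas, A., Ganian, R., Pfretzschner, M., Rutter, I.: Ramsey meets simultaneous planarity: Vertex integrity and pathwidth. arXiv:2610.16392 (2026)

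\bibitem{fpr23} Fink, S.D., Pfretzschner, M., Rutter, I.: Parameterized complexity of simultaneous planarity. In: GD 2023. arXiv:2308.11401

\bibitem{fpr26} Fink, S.D., Pfretzschner, M., Rutter, I.: A polynomial-time algorithm for 2-SEFE. arXiv:2612.28657 (2026)

\bibitem{ft} Fulek, R., T\'oth, C.D.: Atomic embeddability, clustered planarity, and thickenability. J. ACM 69(2) (2022)

\bibitem{gj} Garey, M.R., Johnson, D.S.: Computers and Intractability: A Guide to the Theory of NP-Completeness. Freeman (1979)

\bibitem{gjpss} Gassner, E., J\"unger, M., Percan, M., Schaefer, M., Schulz, M.: Simultaneous graph embeddings with fixed edges. In: WG 2006. LNCS, vol. 4271, pp. 325--335 (2006)

\bibitem{hn} Hong, S.-H., Nagamochi, H.: Simpler algorithms for testing two-page book embedding of partitioned graphs. Theor. Comput. Sci. 725, 79--98 (2018)

\bibitem{hoske} Hoske, D.: Book embedding with fixed page assignments. Bachelor thesis, Karlsruhe Institute of Technology (2012)

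\bibitem{js} J\"unger, M., Schulz, M.: Intersection graphs in simultaneous embedding with fixed edges. J. Graph Algorithms Appl. 13(2), 205--218 (2009)

\bibitem{kln} Kratochv\'il, J., Lubiw, A., Ne\v{s}et\v{r}il, J.: Noncrossing subgraphs in topological layouts. SIAM J. Discrete Math. 4(2), 223--244 (1991)

\bibitem{schaefer} Schaefer, M.: Toward a theory of planarity: Hanani-Tutte and planarity variants. J. Graph Algorithms Appl. 17(4), 367--440 (2013)

\end{thebibliography}

\end{document}
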